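\documentclass[reqno,letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\LSH}{\mathrm{LSH}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\del}{\partial}

\begin{document}

\title{Strong Hypercontractivity and Strong Logarithmic Sobolev Inequalities on the Full Log-Subharmonic Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every rotation-invariant probability measure on $\R^n$, $n\ge2$, we prove that the strong logarithmic Sobolev inequality is equivalent, with the same constant, to strong hypercontractivity for all log-subharmonic functions in $L^p$. No regularity or decay of the measure is assumed. For arbitrary measures we determine when the inequality implies partial strong hypercontractivity, and on the line when it implies the full property. The equivalence is false for general measures: we give counterexamples for $n=1$, $n=2$ and every $n\ge4$.
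\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns two inequalities for logarithmically subharmonic functions studied by Graczyk, Kemp and Loeb: strong hypercontractivity (\ref{sHC}) and the strong logarithmic Sobolev inequality (\ref{sLSI}). Their equivalence was conjectured in \cite[Remark 5.11]{GKL1}. It was proved in \cite{GKL2} for rotation-invariant measures with regular, rapidly decaying densities, with (\ref{sHC}) restricted to a subcone. We prove the unrestricted equivalence for all rotation-invariant measures in dimension $n\ge2$, and we show that neither the invariance nor the condition $n\ge2$ can be dropped.

The model is Gross's theorem \cite{Gross75} that hypercontractivity of a Dirichlet form semigroup is equivalent to a bound on the {\em entropy}
\[ \Ent_\mu(g)=\int g\ln\frac{g}{\|g\|_1}\,d\mu\in[0,\infty]. \]
On holomorphic functions the Ornstein--Uhlenbeck semigroup acts by dilations. Janson \cite{Janson} found that it then contracts $L^p$ into $L^q$ from the early time $\frac12\ln\frac qp$, and Gross \cite{Gross99} extended this to complex manifolds. In \cite{GKL1}, Janson's theorem was carried over to the cone $\LSH$ of {\em log-subharmonic} functions: those $f\colon\R^n\to[0,\infty)$ for which $\ln f$ is subharmonic or identically $-\infty$.

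\begin{notation} Throughout, $\mu$ is a Borel probability measure on $\R^n$, norms are taken with respect to $\mu$, and $c>0$. We write $f_r(x)=f(rx)$, $Ef=x\cdot\nabla f$ and $q(r)=r^{-2/c}$. The ball of radius $R$ about $0$ is $B_R$.
\end{notation}

\begin{definition} Let $\D(\mu)$ be the set of $g\in\LSH\cap C^1(\R^n)$ with $g,Eg\in L^1(\mu)$. The {\bf strong logarithmic Sobolev inequality} with constant $c$ is the statement
\begin{equation}\label{sLSI}\tag{sLSI}
\Ent_\mu(g)\le\frac c2\int Eg\,d\mu\qquad\text{for all }g\in\D(\mu).
\end{equation}
\end{definition}

\begin{definition} {\bf Strong hypercontractivity} with constant $c$ is the statement that, whenever $0<p\le q<\infty$ and $0<r\le(p/q)^{c/2}$,
\begin{equation}\label{sHC}\tag{sHC}
\|f_r\|_q\le\|f\|_p\qquad\text{for all }f\in\LSH\cap L^p(\mu).
\end{equation}
{\bf Partial strong hypercontractivity} is the weaker statement that, for the same $p,q,r$,
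\begin{equation}\label{pHC}\tag{pHC}
\|f_r\|_q\le\|f\|_p\qquad\text{for all }f\in\LSH\cap L^q(\mu).
\end{equation}
\end{definition}

The main theorem of \cite{GKL2} treats $O(n)$-invariant measures of {\em Euclidean exponential type $p$} for every $p$ (one $p>1$ suffices in one direction). Such a measure has a density $\rho>0$ such that $|x|^p\rho(ax+y)/\rho(x)$ is bounded for each $a>1$ and $y$ in any ball, and such that, for some $C,\e>0$,
\begin{equation}\label{ER}
\rho(ax)\le C\rho(x)\qquad(x\in\R^n,\ 1<a<1+\e).
\end{equation}
The conclusion is that (\ref{sLSI}) is equivalent to strong hypercontractivity on the $L^p$-closure of $\LSH\cap L^q$. By (\ref{ER}) and Fatou's lemma, the latter is the same as (\ref{pHC}). The full property (\ref{sHC}) is obtained there for compactly supported measures. The journal version also obtains it under further hypotheses, including a subhomogeneity condition tied to $c$; see the account in \cite[Remark 1.4]{Eldredge}. Eldredge \cite{Eldredge} proved the analogue of (\ref{sLSI})$\Leftrightarrow$(\ref{pHC}) for heat kernel measures on stratified groups, and conjectured that the partial property implies the full one in that setting.

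\subsection{Main Results}

Our main theorem removes all conditions on the density, even its existence, and applies to the whole cone.

\begin{theorem}\label{t.radial} Let $n\ge2$, and let $\mu$ be any $O(n)$-invariant probability measure on $\R^n$. For each $c>0$, the properties (\ref{sLSI}), (\ref{pHC}) and (\ref{sHC}) with constant $c$ are equivalent.
\end{theorem}

For the partial property, symmetry is unnecessary. In particular, the conclusion of the main theorem of \cite{GKL2} follows from (\ref{ER}) alone.

\begin{theorem}\label{t.partial} Let $\mu$ be any probability measure on $\R^n$, $n\ge1$.
\begin{itemize}
\item[(1)] Suppose that $\mu$ satisfies (\ref{sLSI}). Then it satisfies (\ref{pHC}) with the same constant if and only if
\begin{equation}\label{B}\tag{B}
\sup_{1/2\le r\le1}\|f_r\|_1<\infty\qquad\text{for each }f\in\LSH\cap L^1(\mu).
\end{equation}
\item[(2)] If $\mu$ is $O(n)$-invariant, or $n=1$, or $\mu$ has a density satisfying (\ref{ER}), then (\ref{sLSI}) and (\ref{pHC}) are equivalent, with the same constant.
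\end{itemize}
\end{theorem}

On the line we have a complete answer.

\begin{theorem}\label{t.line} Let $\mu$ be a probability measure on $\R$ satisfying (\ref{sLSI}) with constant $c$, and put $a_\pm=\sup\{a\ge0:\int e^{\pm ax}\,d\mu<\infty\}$. Then (\ref{sHC}) holds with constant $c$ if and only if $c\ge2$ or $a_+,a_-\in\{0,\infty\}$.
\end{theorem}

Finally, the equivalence does not extend to all measures.

\begin{theorem}\label{t.counter}
\begin{itemize}
\item[(1)] For each $c\in(1,2)$ there is a symmetric probability measure on $\R$, of Euclidean exponential type $p$ for every $p$, which satisfies (\ref{sLSI}) with constant $c$ but satisfies (\ref{sHC}) with no constant less than $2$.
\item[(2)] There is a probability measure on $\R^2$ which satisfies (\ref{sLSI}) with every constant and fails (\ref{B}). Hence it fails (\ref{pHC}) and (\ref{sHC}) with every constant.
\item[(3)] For each $n\ge4$ there is a probability measure $\mu$ on $\R^n$, with bounded density, which satisfies (\ref{sLSI}) and (\ref{pHC}) with some constant and fails (\ref{sHC}) with every constant. In fact, there is a continuous $f\in\LSH\cap L^1(\mu)$ such that
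\[ f_r\notin L^q(\mu)\qquad\text{for all }q>1\text{ and all }0<r\le1. \]
\end{itemize}
\end{theorem}

\begin{remark} The measure in (1) satisfies all the hypotheses of the main theorem of \cite{GKL2} recalled above, so the restriction to a subcone there is necessary precisely when $n=1$. Example (2) is degenerate, in that $\D(\mu)$ contains only constants; it shows that (\ref{B}) is not automatic. In (1) and (3) the partial property holds, so those failures do not depend on the choice of test functions in (\ref{sLSI}).

For non-invariant measures some cases remain open. We do not know whether (\ref{sLSI}) implies (\ref{sHC}) when $n=3$, whether (\ref{pHC}) implies (\ref{sHC}) when $n=2,3$, or whether (\ref{sHC}) always implies (\ref{sLSI}) on all of $\D(\mu)$.
\end{remark}

\subsection{Elementary Properties of the Cone}

We use the following standard facts; see \cite{AG,GKL1}. The cone $\LSH$ is closed under sums, maxima and positive powers, and under averaging over compact families of dilations or rotations. Taking powers, we may assume $p=1$ in (\ref{pHC}). Likewise, (\ref{sHC}) is equivalent to $\|f_r\|_{q(r)}\le\|f\|_1$ for all $f\in\LSH\cap L^1(\mu)$ and $0<r<1$.

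Let $n\ge2$. Put $N(t)=\ln t$ if $n=2$, and $N(t)=-t^{2-n}$ if $n\ge3$. A radial subharmonic function on $\R^n$ is a convex non-decreasing function of $N(|x|)$. For $f\in\LSH$, the spherical mean $\tilde f$ is a radial $\LSH$ function, and comparison with the Poisson integral gives
\begin{equation}\label{Poisson}
f(ax)\le C_a\tilde f(x)\qquad(0<a<1).
\end{equation}
When $n=1$, the $\LSH$ functions are the log-convex ones.

\section{Partial Strong Hypercontractivity}

\subsection{Smooth Majorants}

Convolution need not be bounded on $L^q(\mu)$. We instead mollify the Riesz measure one annulus at a time, which requires nothing of $\mu$.

\begin{lemma}\label{l.smooth} Let $f\in\LSH\cap L^q(\mu)$. There are $F_\e\in\LSH\cap C^\infty\cap L^q(\mu)$ with $F_\e\ge f+\e$ such that $\|F_\e\|_p\to\|f\|_p$ as $\e\downarrow0$, for every $p\le q$.
\end{lemma}

\begin{proof} The function $u=\ln(f+\e)$ is subharmonic and locally bounded. Let $U_j$ be the convolution of the fundamental solution of $\Delta$ with the restriction of the measure $\Delta u$ to $\{j-1\le|x|<j\}$. By the Riesz decomposition, $u-\sum_{j\le J}U_j$ is harmonic on $B_J$. In particular each $U_j$ is locally bounded.

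Put $d_j=U_j*\varphi_j-U_j$, where $\varphi_j$ is a radial mollifier of radius less than $1$. Then $d_j$ is bounded and non-negative, vanishes outside $\{j-2\le|x|\le j+1\}$, and decreases to $0$ at every point as the radius shrinks. By dominated convergence we can choose the radii successively so that adding $d_j$ to $u+d_1+\dots+d_{j-1}$ increases $\int e^{q(u+d_1+\dots+d_{j-1})}d\mu$ by at most $2^{-j}\e$.

Let $F_\e=\exp(u+\sum_jd_j)$. On $B_{J-1}$, $\ln F_\e$ is $\sum_{j\le J}U_j*\varphi_j$ plus a harmonic function, so it is smooth and subharmonic. Also $\int F_\e^q\,d\mu\le\int(f+\e)^q\,d\mu+\e$, so $F_\e^q\to f^q$ in $L^1(\mu)$. For $p\le q$, use $0\le F_\e^p-f^p\le(F_\e^q-f^q)^{p/q}$.
\end{proof}

\subsection{The Proof of Theorem \ref{t.partial}}

\begin{proof}[Proof of part (1)] Taking $p=q=1$ in (\ref{pHC}) gives (\ref{B}). Conversely, assume (\ref{sLSI}) and (\ref{B}), and write $T_tf=f_{e^{-t}}$. Let $f\in\LSH\cap L^1(\mu)$ be smooth and bounded away from $0$. For $0<\delta\le\ln2$ put
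\[ g=\frac1\delta\int_0^\delta T_tf\,dt,\qquad\text{so that}\qquad Eg=\frac{f-T_\delta f}{\delta}. \]
By (\ref{B}), $g\in\D(\mu)$. Since entropy is non-negative, (\ref{sLSI}) gives $\|T_\delta f\|_1\le\|f\|_1$. By Lemma \ref{l.smooth}, iteration and taking powers,
\begin{equation}\label{contraction}
\|T_tf\|_q\le\|f\|_q\qquad\text{for all }t\ge0,\ q>0,\ f\in\LSH\cap L^q(\mu).
\end{equation}

Suppose now that the smooth function $f$ also lies in $L^q(\mu)$, where $q>1$. We apply Gross's argument \cite{Gross75} to $g$. Put $p(t)=e^{2t/c}$ and $G_t=(T_tg)^{p(t)}$. Then
\[ \del_tG_t=\tfrac2c\,G_t\ln G_t-EG_t. \]
By (\ref{contraction}), $T_tg$ and $ET_tg$ are bounded in $L^q(\mu)$. If $p(t_1)<q$, H\"older's inequality shows that $G_t$, $G_t\ln G_t$ and $EG_t$ are bounded in some $L^a(\mu)$ with $a>1$, uniformly for $0\le t\le t_1$. Hence $G_t\in\D(\mu)$, and by uniform integrability $Z(t)=\int G_t\,d\mu$ may be differentiated under the integral. Now (\ref{sLSI}) reads $Z'\le\frac2cZ\ln Z$, so $p(t)^{-1}\ln Z(t)$ is non-increasing. Therefore
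\[ \|T_tg\|_{p(t)}\le\|g\|_1\le\|f\|_1\qquad\text{whenever }p(t)<q. \]
Letting $\delta\downarrow0$ gives $\|T_tf\|_{p(t)}\le\|f\|_1$ by Fatou's lemma. Lemma \ref{l.smooth} extends this to all $f\in\LSH\cap L^q(\mu)$. If $r\le q^{-c/2}$, then (\ref{contraction}) yields $\|f_r\|_{p(t)}\le\|f\|_1$ whenever $p(t)<q$, and we let $p(t)\uparrow q$.
\end{proof}

\begin{proof}[Proof of part (2)] Condition (\ref{B}) holds in all three cases: spherical means increase with the radius; $f_r\le f+f(0)$ when $n=1$; and under (\ref{ER}) the dilations with $\frac12\le r\le1$ are uniformly bounded on $L^1(\mu)$. So (\ref{sLSI}) implies (\ref{pHC}).

Assume (\ref{pHC}), and let $g\in\D(\mu)$ with $\|g\|_1=1$. For $p=r^{2/c}<1$ we have $\|g_r\|_1\le\|g\|_p\le\int g^p\,d\mu$, because the last integral is at most $1$. As $p\uparrow1$, the quotient $(g-g^p)/(1-p)$ increases to $g\ln g$. Hence
\[ \Ent_\mu(g)\le\frac c2\,\liminf_{r\uparrow1}\int\frac{g-g_r}{1-r}\,d\mu. \]
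It remains to bound the lower limit by $\int Eg\,d\mu$. When $n=1$, convexity gives $g-g_r\le(1-r)Eg$. In the other two cases we use $g-g_r=\int_r^1(Eg)_t\,dt/t$. Under (\ref{ER}), uniform boundedness and the density of $C_c(\R^n)$ show that $(Eg)_t\to Eg$ in $L^1(\mu)$ as $t\uparrow1$. If $\mu$ is $O(n)$-invariant and $n\ge2$, we replace $g$ by $\tilde g$, as in \cite{GKL2}. Convexity in $N(|x|)$ gives $0\le(E\tilde g)_t\le t^{2-n}E\tilde g$ for $t\le1$, and the bound follows.
\end{proof}

\section{The Equivalence on the Full Cone}

We do not need density of $\LSH\cap L^q$ in $\LSH\cap L^p$ to pass from (\ref{pHC}) to (\ref{sHC}). A qualitative gain of integrability, with no control of norms, is enough.

\begin{lemma}\label{l.boot} Assume (\ref{pHC}). Let $f\in\LSH\cap L^1(\mu)$, and suppose that $f_r\in L^q(\mu)$ whenever $0<r<1$ and $q<q(r)$. Then $\|f_r\|_{q(r)}\le\|f\|_1$ for $0<r<1$.
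\end{lemma}

\begin{proof} Fix $r<a<1$, and choose an integer $J$ so large that $\theta=(r/a)^{1/J}>a$. Since $q(\theta^{j+1})<q(a\theta^j)$, the function $f_{a\theta^j}$ lies in $L^{q(\theta^{j+1})}(\mu)$. So (\ref{pHC}) gives
\[ \|f_{a\theta^{j+1}}\|_{q(\theta^{j+1})}\le\|f_{a\theta^j}\|_{q(\theta^j)}\qquad(0\le j<J). \]
Thus $\|f_r\|_{q(r/a)}\le\|f_a\|_1\le\|f\|_1$. Let $a\uparrow1$.
\end{proof}

\subsection{Rotation-Invariant Measures}

In the plane we need the following self-improvement of moments. The argument is in the manner of Gehring's lemma \cite{Gehring}.

\begin{lemma}\label{l.moments} Let $n=2$ and assume (\ref{pHC}). If $\int|x|^a\,d\mu$ is finite for some $a>0$, then it is finite for every $a>0$.
\end{lemma}

\begin{proof} Put $Y=|x|^a$, $r=2^{-c/2}$ and $\kappa=r^a$. Apply (\ref{pHC}) with $p=\frac12$ and $q=1$ to $\max(1,Y/S)$, where $S>0$:
\[ 1+\int(\kappa Y/S-1)_+\,d\mu\le\Big(1+\int\big(\sqrt{Y/S}-1\big)_+\,d\mu\Big)^2. \]
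For large $S$ the last integral is at most $1$, and so
\[ \int_{Y>S}(\kappa Y/S-1)\,d\mu\le3\int_{Y>S}\big(\sqrt{Y/S}-1\big)\,d\mu. \]
Since $3\sqrt y\le\kappa y/2+9/(2\kappa)$, the function $I(S)=\int(Y-S)_+\,d\mu$ satisfies
\[ I(S)\le9\kappa^{-2}S\,\mu(Y>S)=-9\kappa^{-2}S\,I'(S) \]
for almost every large $S$. Hence $I(S)=O(S^{-\kappa^2/9})$. With $\eta=\kappa^2/10$ we get
\[ \int Y^{1+\eta}\,d\mu=\eta(1+\eta)\int_0^\infty S^{\eta-1}I(S)\,dS<\infty. \]
So the set of orders of finite moments is stable under $a\mapsto a(1+2^{-ac}/10)$, and is therefore unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.radial}] By Theorem \ref{t.partial}, we need only show that (\ref{pHC}) implies (\ref{sHC}). Let $f\in\LSH\cap L^1(\mu)$ and put $M=1+\tilde f$. By invariance, $M\in\LSH\cap L^1(\mu)$. Write $\ln M(x)=\phi(N(|x|))$ with $\phi$ convex and non-decreasing. Replace $\phi$, to the right of $N(k)$, by a supporting line at that point. This gives a function $M_k\in\LSH$ with $M_k\le M$ everywhere and $M_k=M$ on $B_k$.

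Each $M_k$ lies in every $L^q(\mu)$. Indeed, if $n\ge3$ then $N<0$, so $M_k$ is bounded. If $n=2$ then $M_k=C|x|^a$ outside $B_k$ for some $a\ge0$; as $M_k$ is integrable, either $a=0$ or Lemma \ref{l.moments} applies.

Thus (\ref{pHC}) gives $\|(M_k)_r\|_{q(r)}\le\|M\|_1$, and $M_r\in L^{q(r)}(\mu)$ by Fatou's lemma. By (\ref{Poisson}), $f_r\le C_aM_{r/a}\in L^{q(r/a)}(\mu)$ for all $r<a<1$. This is the hypothesis of Lemma \ref{l.boot}.
\end{proof}

\subsection{Measures on the Line}

\begin{proof}[Proof of Theorem \ref{t.line}] By Theorem \ref{t.partial}, (\ref{pHC}) holds. Let $f\in\LSH\cap L^1(\mu)$ be non-zero. As observed in \cite{GKL1}, log-convexity gives $f_r^{1/r}\le f(0)^{1/r-1}f$. If $c\ge2$ then $q(r)\le1/r$, and Lemma \ref{l.boot} applies.

Suppose that $a_\pm\in\{0,\infty\}$. Replace $\ln f$ outside $[-k,k]$ by supporting lines at $\pm k$. The resulting log-convex function is at most $f$. On each side it is either bounded or an integrable growing exponential, and in the latter case the corresponding $a_\pm$ is infinite. So it lies in every $L^q(\mu)$, and (\ref{sHC}) follows from (\ref{pHC}) and Fatou's lemma.

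Finally, let $c<2$ and, say, $0<a_+<\infty$. For $0<a<a_+$ the function $f=e^{ax}$ is integrable, while $f_r^{q(r)}=\exp(ar^{1-2/c}x)$ is not when $r$ is small.
\end{proof}

\section{Counterexamples on the Line and in the Plane}

\begin{proof}[Proof of Theorem \ref{t.counter}(1)] Let $K=1+4/(c-1)$, and let $\mu$ have density $\rho$ proportional to $e^{-|x|}(1+|x|)^{-K}$. It has Euclidean exponential type $p$ for every $p$. Since $a_\pm=1$, the last paragraph of the preceding proof rules out (\ref{sHC}) with any constant less than $2$.

Let $g\in\D(\mu)$ with $g(0)=1$, and put $m(x)=\frac12(g(x)+g(-x))$. Then $\Ent_\mu(g)$ is the sum of $\Ent_\mu(m)$ and the $\mu$-average of the entropies of $g$ on the two-point sets $\{x,-x\}$. If $g(\pm x)=Ae^{\pm a}$, log-convexity gives $Em(x)\ge Aa\sinh a$. Also $\ln\cosh a\ge\frac12a\tanh a$, because $\tanh$ is concave on $[0,\infty)$. So the two-point entropy satisfies
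\[ A(a\sinh a-\cosh a\ln\cosh a)\le\tfrac12Aa\sinh a\le\tfrac12Em(x). \]

The function $w=\ln m$ is even and convex, with $w(0)=0$. Integrability forces $0\le w'\le1$ on $[0,\infty)$. Thus $m(t)e^{-t}$ is non-increasing there, and
\[ \int_t^\infty m\rho\le\frac{1+t}{K-1}\,m(t)\rho(t),\qquad(1+t)(1-e^{-w(t)})\le2t. \]
Put $\phi(w)=w-1+e^{-w}$. Then $\Ent_\mu(m)\le\int(m\ln m-m+1)\,d\mu=\int\phi(w)m\,d\mu$. By Fubini's theorem,
\[ \int_0^\infty\phi(w)m\rho=\int_0^\infty(1-e^{-w(t)})w'(t)\Big(\int_t^\infty m\rho\Big)dt\le\frac2{K-1}\int_0^\infty tm'(t)\rho(t)\,dt. \]
Since $\int Em\,d\mu=\int Eg\,d\mu$ and $\frac12+\frac2{K-1}=\frac c2$, this proves (\ref{sLSI}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.counter}(2)] Write points of $\R^2=\C$ as $z=e^{t+i\theta}$, so that $E=\del_t$. Let $\gamma$ be the standard Gaussian measure. For $j\ge1$ let $R_j=\exp(4^j)$ and $I_j=[4^j,4^j+e^{-R_j}]$, and fix a smooth probability density $\eta_j$ supported in $I_j$. For $g\in\LSH\cap C^1\cap L^1(\gamma)$ put
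\[ \phi_j(\theta)=\int g(e^{t+i\theta})\eta_j(t)\,dt. \]
Subharmonicity and the sub-mean value inequality give, in the sense of distributions,
\[ \phi_j''\ge-\int g(e^{t+i\theta})\eta_j''(t)\,dt\ge-L_j\int g\,d\gamma, \]
with $L_j$ independent of $g$. As $\phi_j$ is periodic, $|\phi_j'|\le2\pi L_j\int g\,d\gamma$.

Choose a positive integer $N_j\ge4\pi^2L_j$. Let $\alpha_j$ be the uniform probability measure on the solutions of $z^{N_j}=R_j^{N_j}$. Let $\nu_j$ be the product of $dt$ on $I_j$ with the uniform probability measure on the arguments of these points; its mass is $e^{-R_j}$. Let $\mu$ be the normalization of $\gamma+\sum_j(2^{-j}\alpha_j+\nu_j)$.

If $g\in\D(\mu)$, then comparing the mean of $\phi_j$ with a Riemann sum gives
\[ \tilde g(R_j)\le\frac1{2\pi}\int_0^{2\pi}\phi_j\le\int g\,d\gamma+\int g\,d\alpha_j+\int|Eg|\,d\nu_j=O(2^j)=o(\ln R_j). \]
Being convex and non-decreasing in $\ln|z|$, $\tilde g$ is constant. By (\ref{Poisson}) and Liouville's theorem for subharmonic functions in the plane, $g$ is constant. So (\ref{sLSI}) holds for every $c$.

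Now consider the $\LSH$ function
\[ f(z)=\prod_{j\ge1}\big|1-(z/R_j)^{N_j}\big|^{1/N_j}. \]
Its $j$th factor lies between $|1-|z|/R_j|$ and $1+|z|/R_j$. Hence $f(z)\le\exp(C\sqrt{|z|})$. Since $f$ vanishes on the support of each $\alpha_j$, it lies in $L^1(\mu)$. For fixed $0<r<1$, the lower bounds give $f\ge R_j/C_r$ on the circle $|z|=rR_j$ for all large $j$. As $\sum_j2^{-j}R_j=\infty$, we have $f_r\notin L^1(\mu)$.
\end{proof}

\section{A Counterexample in Dimension Four and Higher}

Here we prove Theorem \ref{t.counter}(3). We construct a cone carrying a positive harmonic function $\Theta$ which is homogeneous of degree $0$, and a density which behaves in that cone like $e^{-V}$, with $V$ slightly larger than $\Theta$. Dilation does not improve the integrability of $e^\Theta$. However, $V$ is strictly superharmonic, and this prevents a log-subharmonic test function from concentrating where $\Theta$ dominates.

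The base of the cone is a long thin tube, modelled on the domains of Cranston and McConnell \cite{CM} in which conditioned Brownian motion has infinite lifetime. Ancona \cite{Ancona} showed that cones over irregular domains can carry minimal harmonic functions with a continuum of degrees of homogeneity. We prove directly the properties that we need.

Let $n\ge4$. Three parameters will be fixed in order: $s_0$ large, $A$ large, and $\e$ small. The letter $C$ denotes large constants which depend only on $n$ and on choices already made. Functions on $S^{n-1}$ are regarded as homogeneous of degree $0$.

\subsection{A Thin Cone}

Let $Z=\{(k,z)\in\R\times\R^{n-2}:k>-2,\ |z|<2\}$, and put
\[ s=(s_0^2+2k)^{1/2},\qquad\Gamma(s)=s^{-1/4}e^{i\sqrt s}\in\C\subset\R^{n-2},\qquad y=\Gamma(s)+z/s. \]
Let $\Psi(k,z)\in S^{n-1}$ be the unit vector in the direction of $(e^{is},y)\in\C\times\R^{n-2}$.

For large $s_0$ the map $\Psi$ is injective. Indeed, two points with the same image have $s'-s\in2\pi\mathbb Z$. If $s'\ge s+2\pi$, then $|\Gamma(s')-\Gamma(s)|\ge s^{-3/4}>4/s$; this follows by comparing arguments if $\sqrt{s'}-\sqrt s\le\pi$, and moduli otherwise.

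The round metric is
\[ \frac{ds^2+|dy|^2}{1+|y|^2}-\frac{(y\cdot dy)^2}{(1+|y|^2)^2},\qquad\text{where}\quad s\,ds=dk,\quad s\,dy=dz+(\Gamma'(s)-z/s^2)\,dk. \]
As $s_0\to\infty$, $s^2$ times this metric tends to $dk^2+|dz|^2$ uniformly on $Z$, with derivatives of each order. We use $(k,z)$ as coordinates on $\Psi(Z)$. The spherical Laplacian is then $s^2L$, where $L1=0$ and the coefficients of $L$ are as close as we wish, in $C^2(Z)$, to those of the Euclidean Laplacian.

Put
\[ b=|z|^2+\min(k,0)^4,\qquad D=\{b<1\},\qquad D_j=D\cap\{k<j\}. \]
Let $\Omega\subset U$ be the open cones in $\R^n$ over $D$ and $\{b<3\}$. The Euclidean Laplacian of $b$ is at least $4$, and $|\del_kb|\le4$ on $D$. So for large $s_0$,
\begin{equation}\label{barrier}
L\big((5-b)e^{\kappa k}\big)\le-2e^{\kappa k}\quad\text{on }D,\qquad0\le\kappa\le\tfrac1{10}.
\end{equation}

\begin{lemma}\label{l.Theta} There is $\Theta\in C^2(Z)$ with $\Theta>0$ and $L\Theta=0$ in $D$, $\Theta=0$ on $\del D$, and $|\Theta|\le1$ outside $D$, which has the following properties.
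\begin{itemize}
\item[(a)] $\Theta$ and its first two derivatives are $O(e^{Ck})$, and $\theta_k:=\Theta(k,0)\ge C^{-1}e^{k/10}$ for $k\ge0$.
\item[(b)] There is a continuous subharmonic function $u$ on $\R^n$, vanishing outside $\Omega$, such that $0\le u\le\Theta$ on $\Omega$ and
\[ u(t\Psi(k,0))\ge\Big(1-\frac{k+2}t\Big)\theta_k\qquad(t>0,\ k=1,2,\dots). \]
\end{itemize}
\end{lemma}

\begin{proof} The boundary of $D$ is uniformly $C^3$. So the Harnack inequality, the Carleson estimate \cite{CFMS} and the boundary Schauder estimates \cite{GT} hold on pieces of $D$ of unit length, with constants independent of $k$. They show that a positive solution vanishing on the lateral boundary has $C^{2,1/2}$ norm on such a piece at most $C$ times its value on the axis there.

Let $\Theta$ be a subsequential limit of Green functions of $D$ with poles $(j,0)$, $j\to\infty$, normalized to equal $1$ at $(0,0)$. Harnack's inequality gives $\theta_k\le Ce^{Ck}$. We obtain the upper bounds in (a) on $D$, and
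\begin{equation}\label{Carleson}
\Theta(k,z)\le C\theta_k(1-|z|)\qquad(k\ge0,\ |z|\le1).
\end{equation}
Extend $\Theta$ across $\del D$ with the same $C^2$ bounds, and cut off the extension in a collar of width $C^{-1}e^{-Ck}$. This makes $|\Theta|\le1$ outside $D$ and preserves bounds of the form $O(e^{Ck})$. On $D_j$, the maximum principle and (\ref{barrier}) give $\Theta\le C\theta_j(5-b)e^{(k-j)/10}$. Evaluating at $(0,0)$ completes (a).

For (b), put $P=L-(n-3)s^{-2}$, so that $\Delta(\phi/|x|)=|x|^{-3}s^2P\phi$ for functions $\phi$ on $D$. For integers $j\ge1$, let $\Theta_j$ be the continuous function on $\overline D$ which solves $P\Theta_j=0$ in $D_j$ and equals $\Theta$ elsewhere. Since $P\Theta\le0$, we have $0\le\Theta_j\le\Theta$, and $\Theta_j$ is a supersolution of $P$ in $D$.

The function $w=\Theta-\Theta_{j+1}\ge0$ satisfies $-Pw=(n-3)s^{-2}\Theta$ in the unit ball about $(j,0)$. On the concentric ball of radius $\frac12$ the right side is at least $\theta_j/(Cj)$, because $s^2=s_0^2+2k$. Comparison with radial barriers, as in Hopf's lemma, gives $w(j,z)\ge\theta_j(1-|z|)/(Cj)$. By (\ref{Carleson}) and the maximum principle,
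\[ \Theta_{j+1}\le\Big(1-\frac1{Cj}\Big)\Theta_j\qquad\text{on }D_j. \]
Since $\sum1/j$ diverges, we can choose $j_1<j_2<\cdots$ with $\Theta_{j_i}\le2^{-i}\Theta$ on $D_i$. Then $\Theta^*=\Theta+\sum_i\Theta_{j_i}$ is a continuous supersolution of $P$. It satisfies $\Theta^*\ge i\Theta$ for $k\ge j_i$, and $\Theta^*(k,0)\le(k+2)\theta_k$.

Put $u=(\Theta-\Theta^*/|x|)_+$ on $\Omega$ and $u=0$ elsewhere. It is subharmonic in $\Omega$. It vanishes on $B_1$, and on any bounded set it vanishes where $k$ is large. So it tends to $0$ at every point of $\del\Omega$, and is continuous and subharmonic on $\R^n$.
\end{proof}

\subsection{The Measure}

Let $\omega\ge1$ be smooth on $[0,3)$, with $\omega=1$ on $[0,2]$ and $\omega(b)=(3-b)^{-2}$ near $3$. With $\kappa=s_0^{-2}$, define on $U$
\[ h=A|x|^2e^{\kappa k}\omega(b),\qquad H=(5-b)h. \]
Then $2h\le H\le5h$, and $h\to\infty$ at every non-zero point of $\del U$. By (\ref{barrier}), $\Delta H\le A(10n-2s^2)e^{\kappa k}\le0$ on $\Omega$. On $U\setminus B_1$ we have, uniformly in $A\ge1$,
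\begin{equation}\label{hbounds}
s^2\omega\le Ch/A,\qquad2h\le|x||\nabla h|\le Cs\,\omega^{1/2}h,\qquad|x|^2|\nabla^2h|\le Cs^2\omega h.
\end{equation}
By this and Lemma \ref{l.Theta}(a), there is $m\ge4$ such that $\Theta$, $h$, $H$ and their first two derivatives in $x$ are $O(h^{m/2})$ on $U\setminus B_1$, uniformly in $A\ge1$. Define
\[ F(t)=t+(2+t)^{1-1/m},\qquad V=H+F(\Theta),\qquad G_1=e^{-V}+(b-1)_+^2\,e^{-h}. \]
On $[-1,\infty)$ the function $F$ is non-negative, increasing and concave. Hence $V\ge2h$ on $U$, and $V$ is superharmonic on $\Omega$. The function $V$ and its first two derivatives are $O(h^m)$ on $U\setminus B_1$. Thus $G_1$ and its first two derivatives tend to zero as $h\to\infty$, and $G_1$, extended by zero, is $C^{1,1}$ on $\R^n\setminus B_1$.

\begin{lemma}\label{l.G} If $A$ is large, then almost everywhere on $U\setminus B_1$,
\[ |x|^2\Delta G_1\ge\tfrac12h^2G_1,\qquad2hG_1\le-EG_1\le10hG_1. \]
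\end{lemma}

\begin{proof} The second assertion follows from $Eh=2h$ and $EV=2H$. On $\Omega$ we have $G_1=e^{-V}$ and $\Delta V\le0$, so $|x|^2\Delta G_1\ge(EV)^2G_1\ge h^2G_1$.

Outside $\Omega$, put $\zeta=b-1$. Then $|x||\nabla\zeta|$ is comparable to $s$, $|x|^2|\Delta\zeta|\le Cs^2$, and
\[ e^h\Delta(\zeta^2e^{-h})=2|\nabla\zeta|^2+2\zeta\Delta\zeta-4\zeta\nabla\zeta\cdot\nabla h+\zeta^2(|\nabla h|^2-\Delta h). \]
We claim that $4\zeta|\nabla\zeta\cdot\nabla h|\le\frac12(|\nabla\zeta|^2+\zeta^2|\nabla h|^2)$. Where $b\le2$, the cosine of the angle between the gradients is at most $\frac14$ in modulus, provided $s_0$ was chosen large. Indeed, $\nabla b$ is tangent to spheres; for $k\ge0$ it is nearly orthogonal to $\nabla k$; and for $k<0$ the vector $\nabla h$ is nearly radial, since $\kappa s\le1/s_0$. Where $b\ge2$, (\ref{hbounds}) gives $|\nabla\zeta|\le\frac18\zeta|\nabla h|$ for large $A$. This proves the claim.

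Using (\ref{hbounds}) again, we get for large $A$
\[ |x|^2e^h\Delta(\zeta^2e^{-h})\ge C^{-1}s^2-Cs^2\zeta+\zeta^2h^2\ge(2C)^{-1}s^2+\tfrac12\zeta^2h^2. \]
Finally, $|x|^2|\Delta e^{-V}|+h^2e^{-V}=O(h^{2m+1}e^{-2h})$, which is less than $(2C)^{-1}s^2e^{-h}$ for large $A$.
\end{proof}

Fix such an $A$, large enough also that $h\ge n|x|^2$. Let $\sigma$ and $\lambda$ be the uniform probability measures on $B_1$ and $B_5$. Let $G_0$ be the compactly supported radial solution of $\Delta G_0=\lambda-\sigma$; it satisfies $0\le G_0\le C(5-|x|)_+^2$. Choose a smooth $\xi$ with $0\le\xi\le1$, vanishing near $\overline{B_1}$ and equal to $1$ outside $B_2$. Put
\[ G=G_0+\e\xi G_1,\qquad\mu=\sigma+\Delta G=\lambda+\e\Delta(\xi G_1), \]
\[ W_0=\frac{(25-|x|^2)_+}{2|B_5|},\qquad W=W_0-\e(E+n-2)(\xi G_1). \]
For small $\e$, Lemma \ref{l.G} gives
\begin{equation}\label{lower}
\mu\ge\tfrac12\lambda+\e\mathbf 1_{|x|\ge2}\,\Delta G_1,\qquad W\ge\tfrac12W_0+\e\mathbf 1_{|x|\ge2}\,hG_1,\qquad G\le CW.
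\end{equation}
In particular, $\mu$ is a positive measure with bounded density.

To integrate by parts, choose a radial, radially non-increasing $\chi\in C_c^\infty(\R^n)$ with $\chi=1$ on $B_1$ and $\Delta\chi\ge-C\chi$. (Take $\chi=e^{-1/(2-|x|)}$ just inside $\del B_2$, and $\chi=0$ outside $B_2$.) Put $\chi^R(x)=\chi(x/R)$ and $\mu_R=\sigma+\Delta(\chi^RG)$. Then $\mu_R$ has compact support and total mass $1$, and it agrees with $\mu$ on $B_R$. For large $R$, Lemma \ref{l.G} gives $0\le\nabla\chi^R\cdot\nabla G\le CR^{-2}hG$, and hence $0\le\mu_R\le C\mu$. It follows that $\mu$ is a probability measure.

Let $g\in\LSH\cap C^1$ be positive. Then $\Delta g$ is a measure, and $\Delta g\ge|\nabla g|^2/g$. We have $\int Eg\,d\lambda=\int W_0\,\Delta g$ and $\Delta E=(E+2)\Delta$. So, for $\Phi\in C^2(0,\infty)$,
\begin{align}
\int Eg\,d\mu_R&=\int(\chi^RW-G\,E\chi^R)\,\Delta g\ge\int\chi^RW\,\Delta g,\label{parts1}\\
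\int\Phi(g)\,d\mu_R&=\int\Phi(g)\,d\sigma+\int\chi^RG\,\big(\Phi'(g)\Delta g+\Phi''(g)|\nabla g|^2\big).\label{parts2}
\end{align}
If $f\in\LSH\cap L^1(\mu)$ is smooth and positive, then (\ref{parts1}) shows that $\int f_r\,d\mu_R$ is non-decreasing in $r$. Letting $R\to\infty$ and using Lemma \ref{l.smooth}, we see that $\mu$ satisfies (\ref{B}).

We also need pointwise bounds. The function $1/h$ has bounded gradient on $U\setminus B_1$ and tends to $0$ on $\del U\setminus B_1$. So for $x\in U\setminus B_3$, the ball $B(x)$ with centre $x$ and radius $C^{-1}h(x)^{-m}$ lies in $U\setminus B_2$, and $h$, $\Theta$, $V$ oscillate by at most $1$ on it. The density of $\mu$ there is at least $C^{-1}e^{-V}$. The sub-mean value inequality now gives, for every subharmonic $\phi\ge0$,
\begin{equation}\label{pointwise}
\phi\le C(5-|x|)^{-n}\|\phi\|_1\quad\text{on }B_5,\qquad\phi\le Ch^Ce^V\|\phi\|_1\quad\text{on }U\setminus B_3.
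\end{equation}

\subsection{The Proof of Theorem \ref{t.counter}(3)}

\begin{proposition}\label{p.sLSI} The measure $\mu$ satisfies (\ref{sLSI}) with some constant.
\end{proposition}

\begin{proof} Let $g\in\D(\mu)$. Adding a small constant and using Fatou's lemma, we may assume that $g>0$. Normalize so that $\|g\|_1=1$. By (\ref{parts1}), $\int W\Delta g\le\int Eg\,d\mu$. It suffices to prove $\Ent_\mu(g)\le C\delta$ for every $\delta>\int W\Delta g$.

\medskip
\noindent{\em Part 1: reduction to the cone.} By (\ref{parts2}), $\int g\,d\sigma\le1$. By (\ref{pointwise}), $g\le K$ on $\overline{B_4}$, with $K$ independent of $g$. The Poincar\'e inequality on $B_1$ gives
\[ \int g\ln g\,d\sigma\le\int(g^2-g)\,d\sigma\le\mathrm{Var}_\sigma(g)\le C\int_{B_1}|\nabla g|^2\le CK\int_{B_1}\Delta g\le C\delta. \]
Take $\Phi(t)=t\ln t$ in (\ref{parts2}). By Fatou's lemma,
\[ \Ent_\mu(g)\le C\delta+\int G\,(2+\ln_+g)\,\Delta g. \]
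Now $G\le CW$, $G_0\ln_+g\le CW_0$ by (\ref{pointwise}), and $\ln_+g\le C$ on $\overline{B_4}$. So it remains to prove
\begin{equation}\label{goal}
\int_{U\cap\{|x|>4\}}G_1\ln_+g\;\Delta g\le C\delta.
\end{equation}

\medskip
\noindent{\em Part 2: an improved pointwise bound.} Fix a convex $C^2$ function $\Phi$ with $\Phi=0$ on $[0,K]$ and $\Phi'=1$ on $[K+1,\infty)$. Then $\Phi(g)$ is subharmonic, $\|\Phi(g)\|_1\le1$, and (\ref{parts2}) gives $\|\Phi(g)\|_1\le C\delta$. Define $\tau>0$ by $e^{-F(\tau)}=\min(\delta,e^{-2})$. Since $g\le K+1+\Phi(g)$, applying (\ref{pointwise}) to $\Phi(g)$ yields
\begin{equation}\label{first}
\ln g\le H^*+(F(\Theta)-F(\tau))_+\quad\text{on }U\setminus B_3,\qquad H^*:=H+C\ln H.
\end{equation}
Here $C$ is taken so large that $H^*\ge\ln K$. The function $H^*$ is superharmonic on $\Omega$. We claim that
\begin{equation}\label{second}
\ln g\le H^*+(\Theta-\tau)_+\qquad\text{on }\Omega\cap\{|x|>3\}.
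\end{equation}
Where $\Theta\le\tau$, this is (\ref{first}). On $O=\{x\in\Omega:|x|>3,\ \Theta>\tau\}$, the function $w=\ln g-H^*-(\Theta-\tau)$ is subharmonic. It is non-positive on $\del O\cap\Omega$, where $\Theta=\tau$ or $|x|=3$. By (\ref{first}), $w\le(2+\Theta)^{1-1/m}$ on $O$. So for each $\eta>0$, $w-\eta(\Theta+H)\to-\infty$ as $h\to\infty$. The sets $O\cap\{h\le T\}$ are relatively compact in $\Omega$, and the maximum principle gives $w\le\eta(\Theta+H)$ on $O$. Letting $\eta\downarrow0$ proves (\ref{second}).

\medskip
\noindent{\em Part 3: the region where $\Theta$ dominates.} For $j=1,2$ put
\[ X_j=\{x\in\Omega:|x|>2+j,\ \Theta>\tau+jh\}. \]
At points of $U\cap\{|x|>4\}$ outside $X_2$ we have $\ln g\le Ch$. In $\Omega$ this follows from (\ref{second}), and elsewhere from (\ref{first}) and $|\Theta|\le1$. By (\ref{lower}), these points contribute at most $C\delta$ to (\ref{goal}).

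On $X_1$, concavity and $2+\Theta\le Ch^{m/2}$ give
\[ (2+\Theta)^{1-1/m}-(2+\tau)^{1-1/m}\ge\tfrac12(2+\Theta)^{-1/m}h\ge\sqrt h/C. \]
So (\ref{second}) yields $\ln g-V\le C\ln H-F(\tau)-\sqrt h/C$, and hence
\[ ge^{-V}\le C\delta\,h^Ce^{-\sqrt h/C}\qquad\text{on }X_1. \]
If $x\in X_2$ then $B(x)\subset X_1$; note that $\Theta>1$ only in $\Omega$. On this ball $G_1=e^{-V}$ and $\ln_+g\le Ch^m$. Testing $\Delta g$ against a bump function bounds its mass on the concentric half ball $\frac12B(x)$ by $Ch(x)^{2m}\int_{B(x)}g$. Therefore
\[ \int_{\frac12B(x)}G_1\ln_+g\;\Delta g\le C\delta\int_{B(x)}h^Ce^{-\sqrt h/C}. \]
Intersecting balls $B(x)$ have comparable radii. So $X_2$ is covered by countably many half balls $\frac12B(x_i)$, $x_i\in X_2$, such that the balls $B(x_i)$ have bounded overlap. Since $h\ge|x|^2$, the function $h^Ce^{-\sqrt h/C}$ is Lebesgue integrable on $U$. Summing over $i$ proves (\ref{goal}).
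\end{proof}

\begin{proof}[Proof of Theorem \ref{t.counter}(3)] The measure $\mu$ satisfies (\ref{B}) and, by Proposition \ref{p.sLSI}, (\ref{sLSI}). By Theorem \ref{t.partial}(1) it satisfies (\ref{pHC}).

Let $f=e^u$, with $u$ as in Lemma \ref{l.Theta}(b). Outside $\Omega$ we have $f=1$. On $\Omega\setminus B_5$ we have $u\le\Theta\le V-2h$, and the density of $\mu$ is $O(h^{2m}e^{-V})$. So $f\in\LSH\cap L^1(\mu)$.

Suppose that $f_r\in L^q(\mu)$ for some $q>1$ and $0<r\le1$. Applying (\ref{pointwise}) to $f_r^q$ gives
\[ q\,u(rx)\le V(x)+C\ln h(x)+O(1)\qquad\text{on }U\setminus B_3. \]
Take $x=k^2\Psi(k,0)$ and let $k\to\infty$ through the integers. By Lemma \ref{l.Theta}(a), $h(x)=Ak^4e^{\kappa k}=o(\theta_k)$, so the right side is $(1+o(1))\theta_k$. By Lemma \ref{l.Theta}(b), the left side is at least $(q-o(1))\theta_k$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

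\bibitem{Ancona} A. Ancona, {\em On positive harmonic functions in cones and cylinders}, Rev. Mat. Iberoam. {\bf 28} (2012); arXiv:1003.6006.

\bibitem{AG} D. H. Armitage and S. J. Gardiner, {\em Classical Potential Theory}, Springer, 2001.

\bibitem{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, {\em Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. {\bf 30} (1981), 621--640.

\bibitem{CM} M. Cranston and T. R. McConnell, {\em The lifetime of conditioned Brownian motion}, Z. Wahrsch. Verw. Gebiete {\bf 65} (1983), 1--11.

\bibitem{Eldredge} N. Eldredge, {\em Strong hypercontractivity and strong logarithmic Sobolev inequalities for log-subharmonic functions on stratified Lie groups}, Nonlinear Anal. {\bf 168} (2018); arXiv:1706.07517.

\bibitem{Gehring} F. W. Gehring, {\em The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. {\bf 130} (1973), 265--277.

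\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GKL1} P. Graczyk, T. Kemp and J.-J. Loeb, {\em Hypercontractivity for log-subharmonic functions}, J. Funct. Anal. {\bf 258} (2010), 1785--1805; preprint version with T. \.Zak, arXiv:0802.4260.

\bibitem{GKL2} P. Graczyk, T. Kemp and J.-J. Loeb, {\em Strong logarithmic Sobolev inequalities for log-subharmonic functions}, Canad. J. Math. {\bf 67} (2015), 1384--1410; arXiv:1311.3989.

\bibitem{Gross75} L. Gross, {\em Logarithmic Sobolev inequalities}, Amer. J. Math. {\bf 97} (1975), 1061--1083.

\bibitem{Gross99} L. Gross, {\em Hypercontractivity over complex manifolds}, Acta Math. {\bf 182} (1999), 159--206.

\bibitem{Janson} S. Janson, {\em On hypercontractivity for multipliers on orthogonal polynomials}, Ark. Mat. {\bf 21} (1983), 97--110.

\end{thebibliography}

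\end{document}
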